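# A short proof of Poisson statistics and localization at the bottom of the spectrum of the white-noise Anderson Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumaz and Labbé proved that the lowest eigenvalues of $-\partial^2+\xi$ on $(0,L)$, with $\xi$ a white noise, converge after rescaling to a Poisson process, and that the eigenfunctions concentrate at their maxima, which become independent and uniform. We give a short, self-contained proof of the full theorem. The eigenvalues are handled by comparing two first moments. The statements about eigenfunctions then follow from those about eigenvalues by two deterministic inequalities. No estimate on the paths of the Riccati diffusion is needed.

## 1. Introduction

Let $B$ be a two-sided standard Brownian motion and $\xi=B'$. Let $\lambda_1<\lambda_2<\cdots$ be the Dirichlet eigenvalues of $-\partial^2+\xi$ on $(0,L)$, with $L^2$-normalized eigenfunctions $\varphi_k$. Let $U_k$ be the first point at which $|\varphi_k|$ is maximal, and set
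$$\nu_k(dt)=L\,\varphi_k(Lt)^2\,dt .$$
This is an element of the space $\mathcal P$ of probability measures on $[0,1]$, which carries the weak topology.

Define
$$m(a)=\sqrt{2\pi}\int_0^\infty e^{2av-v^3/6}\,\frac{dv}{\sqrt v},\qquad a\in\mathbb R .$$
This is an increasing bijection onto $(0,\infty)$. Laplace's method at $v=2\sqrt a$ gives
$$m(a)\sim \frac{\pi}{\sqrt a}\exp\Big(\frac83a^{3/2}\Big)\qquad(a\to\infty). \tag{1}$$
Define $a_L$ by $m(a_L)=L$, so that $a_L\sim(\frac38\log L)^{2/3}$.

**Theorem 1** (Dumaz–Labbé [2, Theorem 1]). *Let $(\Lambda_k,Y_k)_{k\ge1}$, with $\Lambda_1<\Lambda_2<\cdots$, be the atoms of a Poisson process on $\mathbb R\times[0,1]$ of intensity $e^x\,dx\otimes dt$. As $L\to\infty$,*
$$\Big(4\sqrt{a_L}\,(\lambda_k+a_L),\ U_k/L,\ \nu_k\Big)_{k\ge1}\ \Longrightarrow\ \big(\Lambda_k,\ Y_k,\ \delta_{Y_k}\big)_{k\ge1}$$
*in law, for the product topology on $(\mathbb R\times[0,1]\times\mathcal P)^{\mathbb N}$.*

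### Previous work

The integrated density of states at energy $-a$ is $1/m(a)$. This is due to Frisch–Lloyd [6] and Halperin [10], and was proved rigorously by Fukushima–Nakao [7]. Limit laws for the lowest eigenvalues of one-dimensional random operators go back to Grenkova–Molchanov–Sudarev [9]. For white noise, McKean [13] proved the Gumbel law for $\lambda_1$, and Texier [17] derived the limit law of each $\lambda_k$.

To my knowledge, the only proof of Theorem 1 is the one in [2]; the same method is applied to the stochastic Airy operator in [3]. That proof squeezes $\varphi_k'/\varphi_k$ between forward and backward Riccati diffusions. Starting from McKean's theorem, it requires entrance and explosion estimates, synchronization of the diffusions, a Girsanov analysis of barrier crossings, couplings between different energies, and a separate argument for the uniform law of the centres.

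More recently, Kim–Kim–Yi [12, Section 2.2] used the Riccati diffusion to show that the lowest eigenvalue on an interval of length $\ell$ lies below $-a$ with probability $\sim\ell/m(a)$, provided $a\,e^{4(\log a)^2}\ll\ell\ll m(a)$.

### What is new

The contribution is the proof of Theorem 1, which is complete in Sections 2–5. It uses no result of [2], and it yields McKean's theorem instead of assuming it. The outside inputs are textbook facts: regular Sturm–Liouville theory, the min–max principle, Itô calculus and the elementary renewal theorem. There are three steps.

1. The density of states determines the probability that a short block has a low eigenvalue (Proposition 3). This also extends the tail estimate of [12] to the range $a^{1/4}\ll\ell\ll m(a)$.
2. Cutting $(0,L)$ into Dirichlet blocks can only decrease the number of low eigenvalues, and it changes the expected number by $o(1)$. So with high probability it does not change the number at all.
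3. The resulting eigenvalue gaps force each $\varphi_k$ to be close in $L^2$ to the ground state of a block, and to have its maximum near that block (Lemmas 4 and 5).

The individual tools are old. Independent blocks appear in Molchanov [15], Minami [14] and [2]. Section 3 uses the IMS localization formula, as do Gärtner–König [8] and Hsu–Labbé [11]. Lemma 4 combines inequalities of Eckart [4] and Ky Fan [5]. Lemma 5 rests on the Thomas–Reiche–Kuhn sum rule, which is used in the theory of insulators to bound a localization length by a gap [16].

An appendix, not needed for Theorem 1, recovers two further results of [2]: the Neumann version of Theorem 1 and the $1/\cosh$ profile. The pointwise exponential bounds and the description of zeros and secondary maxima, which are separate statements in [2], are not treated here.

**Notation.** Functions are real, and $\|\cdot\|$ is the $L^2$ norm. "W.h.p." means with probability tending to $1$ as $L\to\infty$. We write $Z=O_{\mathbb P}(z)$ if $Z/z$ is tight, and $Z=o_{\mathbb P}(z)$ if $Z/z\to0$ in probability.

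## 2. Classical facts

For a bounded open interval $I$, the Dirichlet operator $H_I=-\partial^2+\xi$ is defined, as in [7], by the form
$$Q(f,g)=\int f'g'-\int B\,(fg)',\qquad f,g\in H^1_0(I).$$
Write $Q(f)=Q(f,f)$, and extend functions by zero outside $I$. The form depends only on the increments of $B$ in $I$. Hence disjoint intervals give independent operators, and the law of the spectrum depends only on the length of $I$.

Put $W(t)=\int_0^tB$ and $f=e^Wg$. Then
$$\|f\|^2=\int e^{2W}g^2,\qquad Q(f)=\int e^{2W}(g'^2-B^2g^2).$$
So $H_I$ is equivalent to a regular Sturm–Liouville operator with continuous coefficients. Its eigenvalues are simple and tend to $+\infty$, its eigenfunctions are $C^1$ and form an orthonormal basis, and Sturm's oscillation theorem applies.

Let $N_I(a)$ be the number of eigenvalues of $H_I$ in $(-\infty,-a]$. By min–max, it is the largest dimension of a subspace of $H^1_0(I)$ on which $Q(f)\le-a\|f\|^2$. In particular,
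$$N_I(a)\ge\sum_jN_{I_j}(a)\qquad\text{for disjoint intervals } I_j\subset I. \tag{2}$$

For Lipschitz $\chi$, the product rule gives
$$Q(\chi f)=Q(f,\chi^2f)+\|\chi'f\|^2 , \tag{3}$$
since the terms containing $B$ are the same on both sides.

The next lemma is the classical computation of the density of states [6, 7, 10]. We include its proof for completeness.

**Lemma 2.** *For each $a$, the process $t\mapsto N_{(0,t)}(a)$ is a renewal counting process whose waiting times have mean $m(a)$. Consequently*
$$\lim_{t\to\infty}t^{-1}\,\mathbb E N_{(0,t)}(a)=1/m(a). \tag{4}$$

*Proof.* Let $y$ solve the eigenvalue equation $dy'=ay\,dt+y\,dB$ with $y(0)=0$ and $y'(0)=1$. By Sturm's theorem, $N_{(0,t)}(a)$ is the number of zeros of $y$ in $(0,t]$. By linearity and the strong Markov property, the distances between successive zeros are independent copies of the first positive zero $\zeta$.

Set $V(x)=x^3/3-ax$. On $(0,\zeta)$, the ratio $X=y'/y$ satisfies $dX=-V'(X)\,dt+dB$. It starts at $+\infty$, and tends to $-\infty$ at $\zeta$ if $\zeta<\infty$. The function
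$$u(x)=2\int_{-\infty}^x e^{2V(s)}\int_s^\infty e^{-2V(w)}\,dw\,ds$$
solves $\frac12u''-V'u'=-1$. The identity
$$2V(s)-2V(s+v)=2av-v^3/6-2v(s+v/2)^2$$
shows that $u'$ is bounded. After a Gaussian integration in $s$, it also shows that $u$ increases from $u(-\infty)=0$ to $u(+\infty)=m(a)$. Itô's formula now gives
$$m(a)=\mathbb E\,u(X_{t\wedge\zeta})+\mathbb E[t\wedge\zeta].$$
Hence $\zeta<\infty$ almost surely, and letting $t\to\infty$ gives $\mathbb E\zeta=m(a)$. The elementary renewal theorem gives (4). ∎

## 3. One block

**Proposition 3.** *Let $a\in\mathbb R$, $0<r\le\ell/2$ and $\eta=(\pi/2r)^2$. Then*
$$\frac{\ell-r}{m(a+\eta)}\ \le\ \mathbb E N_{(0,\ell)}(a)\ \le\ \frac{\ell}{m(a)}. \tag{5}$$
*If $a\to\infty$ and $a^{1/4}\ll\ell\ll m(a)$, then*
$$\mathbb P\big(N_{(0,\ell)}(a)\ge1\big)\sim \ell/m(a). \tag{6}$$

*Proof.* By (2), $n\,\mathbb EN_{(0,\ell)}(a)\le\mathbb EN_{(0,n\ell)}(a)$. Divide by $n$, let $n\to\infty$ and use (4). This is the upper bound.

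For the lower bound, put $d=\ell-r$. Let $\chi$ vanish outside $[0,\ell]$, with
$$\chi(t)=\sin\frac{\pi t}{2r}\ \text{ on }[0,r],\qquad \chi(t)=1\ \text{ on }[r,d],\qquad \chi(t)=\cos\frac{\pi (t-d)}{2r}\ \text{ on }[d,\ell].$$
For $0\le j<n$, let $\chi_j=\chi(\cdot-jd)$ and $I_j=(jd,jd+\ell)$. On $(r,nd)$ we have $\sum_j\chi_j^2=1$ and $\sum_j\chi_j'^2\le\eta$. By (3), every $f\in H^1_0(r,nd)$ satisfies
$$\sum_j\|\chi_jf\|^2=\|f\|^2,\qquad \sum_jQ(\chi_jf)\le Q(f)+\eta\|f\|^2 .$$
Thus $f\mapsto(\chi_jf)_j$ is an $L^2$ isometry into the form domain of $\bigoplus_jH_{I_j}$, and it raises Rayleigh quotients by at most $\eta$. By min–max,
$$N_{(r,nd)}(a+\eta)\le\sum_{j=0}^{n-1}N_{I_j}(a).$$
Take expectations, divide by $n$, and let $n\to\infty$ with $a,\ell,r$ fixed. By (4), this proves (5).

For (6), choose $r$ with $a^{1/4}\ll r\ll\ell$. Then $\eta=o(a^{-1/2})$, so $m(a+\eta)\sim m(a)$ by (1). Writing $N=N_{(0,\ell)}(a)$, we get $\mathbb EN\sim\ell/m(a)\to0$.

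Let $p=\mathbb P(N\ge1)$. If $N\ge j$, each of the first $j$ waiting times in Lemma 2 is at most $\ell$, so $\mathbb P(N\ge j)\le p^j$. Therefore $p\le\mathbb EN\le p/(1-p)$, and $p\sim\mathbb EN$. ∎

## 4. Two deterministic consequences of a gap

In this section $L$, $k$ and the continuous path $B$ are fixed. Set
$$\gamma=\min_{1\le j\le k}(\lambda_{j+1}-\lambda_j).$$
We use the spectral expansion $Q(f)=\sum_i\lambda_i\langle\varphi_i,f\rangle^2$, valid for $f\in H^1_0(0,L)$.

The first lemma says that orthonormal functions with nearly the right energies are nearly the eigenfunctions.

**Lemma 4.** *Let $\psi_1,\dots,\psi_k\in H^1_0(0,L)$ be orthonormal in $L^2$, and let $\Delta=\sum_{j\le k}|Q(\psi_j)-\lambda_j|$. Then*
$$\langle\varphi_k,\psi_k\rangle^2\ge1-2\Delta/\gamma .$$

*Proof.* For $1\le K\le k$, put $s_i=\sum_{j\le K}\langle\varphi_i,\psi_j\rangle^2$. By Bessel and Parseval, $0\le s_i\le1$ and $\sum_is_i=K$. So the sums $\sum_{i\le K}(1-s_i)$ and $\sum_{i>K}s_i$ have a common value $\varepsilon$, and
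$$\Delta\ \ge\ \sum_{j\le K}\big(Q(\psi_j)-\lambda_j\big)=\sum_{i>K}\lambda_is_i-\sum_{i\le K}\lambda_i(1-s_i)\ \ge\ (\lambda_{K+1}-\lambda_K)\,\varepsilon .$$
Thus $\varepsilon\le\Delta/\gamma$. Keep only the term $i=k$, first with $K=k$ and then, if $k\ge2$, with $K=k-1$:
$$1-\sum_{j\le k}\langle\varphi_k,\psi_j\rangle^2\le\frac\Delta\gamma,\qquad \sum_{j<k}\langle\varphi_k,\psi_j\rangle^2\le\frac\Delta\gamma .$$
Add these two inequalities. ∎

Closeness in $L^2$ does not locate a maximum. The second lemma does that.

**Lemma 5.** *Let $c$ and $\sigma^2$ be the mean and variance of the probability density $\varphi_k^2$. Then*
$$\sigma^2\le 2k/\gamma,\qquad |U_k-c|\le6\sigma\big(1+2\sigma\|\varphi_k'\|\big).$$

*Proof.* Put $t_{ij}=\int t\,\varphi_i(t)\varphi_j(t)\,dt$. Identity (3) with $\chi(t)=t$ and $f=\varphi_j$ gives the sum rule
$$\sum_i(\lambda_i-\lambda_j)\,t_{ij}^2=Q(t\varphi_j)-\lambda_j\|t\varphi_j\|^2=1 .$$
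Sum over $j\le K$, where $K\le k$. The terms with $i\le K$ cancel by antisymmetry, so
$$K=\sum_{j\le K<i}(\lambda_i-\lambda_j)\,t_{ij}^2\ \ge\ \gamma\sum_{j\le K<i}t_{ij}^2 .$$
By Parseval, $\sigma^2=\sum_{i>k}t_{ik}^2+\sum_{j<k}t_{kj}^2$. The cases $K=k$ and $K=k-1$ bound these two sums by $k/\gamma$ and $(k-1)/\gamma$. This proves the first inequality.

By Chebyshev's inequality, $[c-2\sigma,c+2\sigma]$ carries at least $3/4$ of the mass of $\varphi_k^2$. Hence $\varphi_k(U_k)^2\ge 3/(16\sigma)\ge1/(6\sigma)$. On the other hand, by Cauchy–Schwarz,
$$|U_k-c|\,\varphi_k(U_k)^2=\Big|\int_c^{U_k}\big(\varphi_k^2+2(t-c)\varphi_k\varphi_k'\big)\,dt\Big|\le1+2\sigma\|\varphi_k'\| .$$
The second inequality follows. ∎

## 5. Proof of Theorem 1

Write $a=a_L$. For an energy $E$ put $\tilde E=4\sqrt a\,(E+a)$, and for $x\in\mathbb R$ put $a(x)=a-x/(4\sqrt a)$. Then $\tilde E\le x$ if and only if $E\le-a(x)$. By (1),
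$$L/m(a(x))\longrightarrow e^x. \tag{7}$$

Cut $(0,L)$ into $n=\lceil\sqrt L\,\rceil$ blocks $I_j=((j-1)\ell,j\ell)$ of length $\ell=L/n$. Rank the blocks by their lowest Dirichlet eigenvalue, breaking any ties uniformly at random. Let $J_k$ be the index of the block of rank $k$. Let $\mu_k$ be its lowest eigenvalue and $\psi_k$ the corresponding normalized eigenfunction. Finally, let
$$M(x)=\#\{k\le n:\tilde\mu_k\le x\}.$$

**Step 1: the blocks have the required limit.** The blocks are i.i.d., and $\mathbb EM(x)\to e^x$ by (6) and (7). For $x_1<\dots<x_q$, the counts
$$M(x_1),\quad M(x_2)-M(x_1),\quad\dots,\quad M(x_q)-M(x_{q-1})$$
are multinomial. They therefore converge to independent Poisson variables with means $e^{x_1},\,e^{x_2}-e^{x_1},\dots,e^{x_q}-e^{x_{q-1}}$. Since $\{\tilde\mu_k\le x\}=\{M(x)\ge k\}$, the vector $(\tilde\mu_k)_{k\le K}$ converges in law to $(\Lambda_k)_{k\le K}$ for each $K$.

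By exchangeability, $(J_1,\dots,J_n)$ is a uniform permutation independent of $(\mu_1,\dots,\mu_n)$. In the Poisson process, the $Y_k$ are i.i.d. uniform and independent of $(\Lambda_k)_k$. Hence
$$(\tilde\mu_k,\ J_k/n)_{k\le K}\Longrightarrow(\Lambda_k,Y_k)_{k\le K}. \tag{8}$$

**Step 2: cutting loses no eigenvalue.** By (2), $N_{(0,L)}(a(x))-M(x)$ is a nonnegative integer for every $x$. In particular $\lambda_k\le\mu_k$. By the upper bound in (5),
$$\mathbb P\big(\tilde\lambda_k\le x<\tilde\mu_k\big)\ \le\ \mathbb E\big[N_{(0,L)}(a(x))-M(x)\big]\ \le\ \frac{L}{m(a(x))}-\mathbb EM(x)\ \longrightarrow\ 0 .$$

Fix $\varepsilon,A>0$. If $|\tilde\mu_k|\le A$ and $\tilde\mu_k-\tilde\lambda_k>\varepsilon$, then $\tilde\lambda_k\le x<\tilde\mu_k$ for some $x$ in the finite set $\varepsilon\mathbb Z\cap[-A-\varepsilon,A]$. Since $\tilde\mu_k$ is tight, it follows that for every $k$,
$$\tilde\mu_k-\tilde\lambda_k\to0\quad\text{in probability}. \tag{9}$$

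**Step 3: the mass of $\varphi_k$ lies in block $J_k$.** Fix $k$. By (8) and (9), $4\sqrt a\,\gamma$ converges in law to $\min_{j\le k}(\Lambda_{j+1}-\Lambda_j)$, which is almost surely positive. So $1/\gamma=O_{\mathbb P}(\sqrt a)$.

The functions $\psi_1,\dots,\psi_k$ live on disjoint blocks, so they are orthonormal, and $Q(\psi_j)=\mu_j$. By (9), the quantity $\Delta$ of Lemma 4 is $o_{\mathbb P}(1/\sqrt a)$. That lemma and Cauchy–Schwarz give
$$\int_{I_{J_k}}\varphi_k^2\ \ge\ \langle\varphi_k,\psi_k\rangle^2\ \longrightarrow\ 1\quad\text{in probability}. \tag{10}$$
Since $\ell/L\to0$, the Prokhorov distance between $\nu_k$ and $\delta_{J_k/n}$ tends to $0$ in probability.

**Step 4: the maximum lies near the same block.** Lemma 5 gives $\sigma=O_{\mathbb P}(a^{1/4})$. W.h.p. the intervals $I_{J_k}$ and $[c-2\sigma,c+2\sigma]$ each carry more than half of the mass of $\varphi_k^2$. They then intersect, so $|c-J_k\ell|\le\ell+2\sigma$.

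Also, w.h.p. $Q(\varphi_k)=\lambda_k<0$. In that case
$$\|\varphi_k'\|^2\le2\int B\varphi_k\varphi_k'\le2\,\|\varphi_k'\|\sup_{[0,L]}|B| ,$$
so $\|\varphi_k'\|=O_{\mathbb P}(\sqrt L)$. Lemma 5 now gives $|U_k-c|=O_{\mathbb P}(\sqrt{aL})$. Therefore $U_k/L-J_k/n\to0$ in probability.

By Steps 2–4, for each $k$ the distance between $(\tilde\lambda_k,\,U_k/L,\,\nu_k)$ and $(\tilde\mu_k,\,J_k/n,\,\delta_{J_k/n})$ tends to $0$ in probability. Together with (8), this gives convergence in law of the first $K$ triples for every $K$, which is convergence in law for the product topology. Theorem 1 is proved. ∎

## Appendix. Neumann conditions and the local profile

The following statements are also due to Dumaz and Labbé [2, Theorems 2 and 4]. A superscript $N$ refers to Neumann boundary conditions. Write $a=a_L$ and $\kappa=\sqrt a$.

**Theorem 6.** *Fix $k\ge1$.*

*(a) Theorem 1 holds with Neumann conditions, and $\kappa(\lambda_k^N-\lambda_k)\to0$ in probability.*

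*(b) For either boundary condition, in probability and locally uniformly in $t$,*
$$\sqrt{2/\kappa}\;|\varphi_k(U_k+t/\kappa)|\to\frac1{\cosh t},\qquad \frac{B(U_k+t/\kappa)-B(U_k)}{\kappa}\to-2\tanh t .$$

*(c) $\kappa(U_k^N-U_k)\to0$ in probability.*

The Neumann form is defined on $H^1(I)$ by adding the boundary term $[Bfg]_{\partial I}$ to $Q(f,g)$. Identity (3) and Lemmas 4 and 5 hold for it with the same proofs.

We need one lower bound on the form. Suppose that $I$ has length at least $h$, and that $|B(t)-B(s)|\le\omega$ for all $s,t\in I$ with $|t-s|\le h$. Cut $I$ into pieces with lengths in $[h/2,h]$, and let $\bar B$ be the corresponding piecewise linear interpolation of $B$. Then $|\bar B'|\le2\omega/h$ and $|B-\bar B|\le\omega$. For $f\in H^1(I)$ we have $Q(f)=\|f'\|^2+\int\bar B'f^2-2\int(B-\bar B)ff'$, so
$$Q(f)\ \ge\ \|f'\|^2-2\omega\|f\|\|f'\|-\frac{2\omega}h\|f\|^2\ \ge\ -\Big(\omega^2+\frac{2\omega}{h}\Big)\|f\|^2. \tag{11}$$
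For $h=1$ and a deterministic interval of length $T\ge2$, a Gaussian union bound allows $\omega=O_{\mathbb P}(\sqrt{\log T})$.

### Proof of (a)

Take $\chi$ as in Section 3 with $\ell=L$ and $r=a$, and let $\bar\chi=\sqrt{1-\chi^2}$ on $[0,L]$. By (3), with $\eta=(\pi/2a)^2$,
$$Q(\chi f)+Q(\bar\chi f)\le Q(f)+\eta\|f\|^2,\qquad f\in H^1(0,L).$$
By (11) on $(0,a)$ and $(L-a,L)$, w.h.p. $Q(\bar\chi f)\ge-\frac a2\|\bar\chi f\|^2$ for all $f$. Also $\lambda_k^N\le\lambda_k$ by min–max, and w.h.p. $\lambda_k+\eta<-a/2$.

For $f$ in the span of $\varphi^N_1,\dots,\varphi^N_k$, it follows that $Q(\chi f)\le(\lambda_k^N+\eta)\|\chi f\|^2$. The map $f\mapsto\chi f$ is injective into $H^1_0(0,L)$, so w.h.p.
$$\lambda_k^N\le\lambda_k\le\lambda_k^N+\eta .$$

Thus (9) holds for the Neumann eigenvalues, and Steps 3 and 4 apply with one change. In Step 4 we bound the derivative by the first inequality in (11), with $h=1$. When $\lambda_k<0$, it gives $\|\varphi_k'\|\le2\omega+1=O_{\mathbb P}(\sqrt{\log L})$ for either boundary condition. ∎

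With this better bound, Lemma 5 also gives, for either boundary condition,
$$\int(t-U_k)^2\varphi_k(t)^2\,dt=O_{\mathbb P}(a\log L)=O_{\mathbb P}(a^{5/2}). \tag{12}$$

### Proof of (b) and (c)

We identify the profile by minimizing the Gaussian cost of a well. This variational viewpoint is that of [11], and [12] combines it with a mesh of candidate centres, as we do.

For $b\in C(\mathbb R)$, let $\mathcal I(b)=\frac12\int b'^2$ if $b$ is locally absolutely continuous with $b(0)=0$, and $\mathcal I(b)=\infty$ otherwise. Note that $\mathcal I(-2\tanh)=8/3$.

**Lemma 7.** *Suppose that $\mathcal I(b)\le8/3$, and that the solution of $f''=(1+b')f$, $f(0)=1$, $f'(0)=0$ is bounded on $\mathbb R$. Then $f=1/\cosh$ and $b=-2\tanh$.*

*Proof.* Let $T\le\infty$ be the first positive zero of $f+f'$. On $[0,T)$ we have $f(t)\ge e^{-t}$. There, $w=f'/f$ satisfies $w>-1$ and $b'=w'-(1-w^2)$.

We claim that $\liminf_{t\uparrow T}w(t)=-1$. This is clear if $T<\infty$. If $T=\infty$ and the claim fails, then $1+w$ is bounded below by a positive constant. Since $(\log(f+f'))'=1+b'/(1+w)$, Cauchy–Schwarz gives $\log(f+f')(t)\ge t-O(\sqrt t)$. This is impossible because $f$ is bounded.

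Now integrate the identity $b'^2=(w'+1-w^2)^2-4(w-w^3/3)'$ up to times $t\uparrow T$ along which $w(t)\to-1$. This gives
$$\int_0^Tb'^2=\frac83+\int_0^T(w'+1-w^2)^2 .$$
The same argument for $f(-t)$ and $-b(-t)$ gives $\int_{-\infty}^0b'^2\ge8/3$. Since $\int_{\mathbb R} b'^2\le16/3$, we must have $w'=w^2-1$ on $[0,T)$. Hence $w=-\tanh$, $T=\infty$ and $b'=2w'$. The negative half-line is symmetric. ∎

Drop the index $k$. For $x\in\mathbb R$, put $b_x(t)=\kappa^{-1}(B(x+t/\kappa)-B(x))$, a Brownian motion of variance $\kappa^{-3}$ per unit time. Equip $C(\mathbb R)$ with a metric for locally uniform convergence. Schilder's theorem, with the standard projective limit (see [1]), says that $\mathcal I$ has compact sublevel sets and that, for closed $F$,
$$\limsup_{L\to\infty}\kappa^{-3}\log\mathbb P(b_x\in F)\le-\inf_F\mathcal I .$$

*The profile.* By (1), the grid $G=\kappa^{-2}\mathbb Z\cap[0,L]$ has $e^{(8/3+o(1))\kappa^3}$ points. Let $\mathcal K=\{\mathcal I\le8/3\}$. On any closed set disjoint from $\mathcal K$, the infimum of $\mathcal I$ exceeds $8/3$. A union bound therefore gives $\max_{x\in G}\operatorname{dist}(b_x,\mathcal K)\to0$ in probability.

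Let $x_*$ be the largest grid point not exceeding $U$. Then $b_U=b_{x_*}(s+\cdot)-b_{x_*}(s)$ with $0\le s<1/\kappa$. Since $\mathcal K$ is equicontinuous, both $\operatorname{dist}(b_U,b_{x_*})$ and $\operatorname{dist}(b_U,\mathcal K)$ tend to $0$ in probability. By Theorem 1 and (a), we also have $\lambda/a\to-1$ and $\min(U,L-U)/a^2\to\infty$ in probability. Every sequence $L\to\infty$ has a subsequence along which all these limits hold almost surely.

Let $f_L(t)=\varphi(U+t/\kappa)/\varphi(U)$ and $g_L=f_L'-b_Uf_L$. Then $|f_L|\le1$, and the eigenvalue equation reads
$$f_L'=g_L+b_Uf_L,\qquad g_L'=-(\lambda/a)f_L-b_U(g_L+b_Uf_L),\qquad (f_L,g_L)(0)=(1,0).$$
Solutions of this linear system depend continuously on $b_U$ and $\lambda/a$. So along the subsequence, $(b_U,f_L)$ is relatively compact and every limit point satisfies the hypotheses of Lemma 7. Hence $b_U\to-2\tanh$ and $f_L\to1/\cosh$, locally uniformly in probability.

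*The normalization.* It remains to prove $\varphi(U)^2/\kappa\to1/2$. We first show that there is no second well near $U$.

The closed sets $F_R=\{b:\sup_{[-R,R]}|b+2\tanh|\le1/R\}$ decrease to $\{-2\tanh\}$. Since the sublevel sets of $\mathcal I$ are compact, we can fix $R$ with $\inf_{F_R}\mathcal I>8/3-1/400$. Consider pairs $x,y\in G$ with $(R+2)/\kappa\le|x-y|\le3a^2$. For each such pair, the events
$$\{b_x\in F_R\}\qquad\text{and}\qquad\Big\{\sup_{[0,2]}|b_y|>1/10\Big\}$$
are independent, and the second has probability at most $2e^{-\kappa^3/400}$. There are $e^{(8/3+o(1))\kappa^3}$ pairs, so w.h.p. no pair realizes both events.

W.h.p. $b_{x_*}\in F_R$, so the second event fails for every $y$ paired with $x_*$. Consequently the hypothesis of (11) holds, with $h=1/\kappa$ and $\omega=\kappa/5$, on both components of
$$D=\{t:(R+3)/\kappa<|t-U|<2a^2\}.$$
So $Q(f)\ge-\frac a2\|f\|^2$ for all $f\in H^1_0(D)$.

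Fix $S\ge R+3$. Choose a Lipschitz $\chi$ that vanishes off $D$, equals $1$ for $2S/\kappa\le|t-U|\le a^2$, and satisfies $|\chi'|\le\kappa/S$. By (3),
$$-\tfrac a2\|\chi\varphi\|^2\le Q(\chi\varphi)\le\lambda\|\chi\varphi\|^2+a/S^2 ,$$
so w.h.p. $\|\chi\varphi\|^2\le3/S^2$. By (12), the mass of $\varphi^2$ at distance more than $a^2$ from $U$ is $o_{\mathbb P}(1)$. Hence w.h.p.
$$1-\frac4{S^2}\ \le\ \frac{\varphi(U)^2}{\kappa}\int_{-2S}^{2S}f_L^2\ \le\ 1 .$$
Let $L\to\infty$ and then $S\to\infty$. Since $\int_{\mathbb R}\cosh^{-2}=2$, this proves (b).

The first convergence in (b) also holds in $L^2(\mathbb R)$, because both sides have squared norm $2$. By (10) and its Neumann version, $|\varphi_k|$ and $|\varphi_k^N|$ are both within $o_{\mathbb P}(1)$ of $|\psi_k|$ in $L^2$. So the $L^2$ distance between $1/\cosh$ and its translate by $\kappa(U_k^N-U_k)$ tends to $0$ in probability. This proves (c). ∎
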